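\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{C}P^2}
\def\CPb{\overline{\mathbb{C}P}{}^2}
\def\cC{\mathcal{C}}
\def\mfs{\mathfrak{s}}
\def\mft{\mathfrak{t}}
\def\SW{\mathit{SW}}
\def\PD{\operatorname{PD}}
\def\scal{\operatorname{scal}}

\numberwithin{equation}{section}

\title[Handles and surfaces in definite symplectic four-manifolds]{A note on handles and surfaces in positive definite, symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\CP$ is the only closed, positive definite, symplectic four-manifold that can be built without 1-handles. For every other positive definite, symplectic four-manifold, with any $b_2^+$ and any fundamental group, we give lower bounds for the genus of PL surfaces and for the number of times the 2-handles run over the 1-handles.
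\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A central question in the geography of symplectic four-manifolds is whether the closed, simply-connected ones obey the Bogomolov-Miyaoka-Yau inequality $3\sigma \leq \chi$, as complex surfaces of general type do. The question is open; see \cite{FHP} for a recent discussion. (Throughout, four-manifolds are smooth, connected and oriented, and symplectic forms induce the given orientation.)

Positive definite manifolds are the extreme case. By Donaldson \cite{Donaldson} and Freedman \cite{Freedman}, a closed, simply-connected, positive definite four-manifold is homeomorphic to $\#_n \CP$, and so has $3\sigma - \chi = 2n-2$. A symplectic example with $n \geq 2$ would violate the inequality. An example with $n = 1$, other than $\CP$, would be an exotic symplectic projective plane, whose existence is also an open problem; see \cite{Chen}.

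Hom and Lidman \cite{HL} ruled out $n \geq 2$ for manifolds which are \emph{geometrically simply-connected}, that is, which have a handle decomposition without 1-handles. Yasui \cite{Yasui} gave a second proof using Seiberg-Witten theory. He also weakened the hypothesis to the existence of a PL embedded sphere in a non-torsion homology class, still assuming $b_2^+ \geq 2$. When $b_2^+ = 1$, both papers identify the manifold with $\CP$ only if there are neither 1-handles nor 3-handles. In that case there is a single 2-handle, and the knot complement theorem applies. Yasui remarks that his vanishing argument is likely to extend to $b_2^+ = 1$, but does not pursue this.

In this note we remove the restriction on $b_2^+$, and we allow 1-handles. All handle decompositions will have one 0-handle. The \emph{length} $\ell(h)$ of a 2-handle $h$ is the number of times its attaching circle runs over the 1-handles, counted without sign. We call $h$ \emph{long} if $\ell(h) \geq 3$.

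\begin{theorem}\label{thm:main}
Let $X$ be a closed, symplectic four-manifold with positive definite intersection form. If $X$ has a handle decomposition with fewer than $b_2(X)$ long 2-handles, then $X$ is diffeomorphic to $\CP$. In particular, this holds if $X$ is geometrically simply-connected.
\end{theorem}

The weak form of the BMY inequality found in \cite{HL} therefore has exactly one exception.

\begin{corollary}
Every closed, geometrically simply-connected, symplectic four-manifold $X$ not diffeomorphic to $\CP$ satisfies $\sigma(X) + 4 \leq \chi(X)$.
\end{corollary}
\begin{proof}
We have $\chi(X) - \sigma(X) = 2 + 2b_2^-(X)$, and $b_2^-(X) \geq 1$ by Theorem~\ref{thm:main}.
\end{proof}

Behind Theorem~\ref{thm:main} is an inequality which requires no hypothesis on the handles. Let $X$ be closed and positive definite. By \cite{Donaldson}, the lattice $H_2(X;\Z)/\mathrm{torsion}$ has an orthonormal basis $e_1, \dots, e_n$, which is unique up to order and signs. If $\alpha = \sum a_i e_i$ modulo torsion, set
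\[
\|\alpha\| = |a_1| + \dots + |a_n|.
\]
Let $X^\circ$ be the complement of the interior of a smooth four-ball in $X$. A properly immersed, compact, oriented surface in $X^\circ$ has a class in $H_2(X^\circ, S^3;\Z) \cong H_2(X;\Z)$. Immersions are assumed to be generic, so their only singularities are transverse interior double points. By a \emph{PL surface} we mean a closed, connected, oriented, embedded surface which is smooth except at finitely many points, where it is a cone on a knot.

\begin{theorem}\label{thm:inequality}
Let $X$ be a closed, positive definite, symplectic four-manifold which is not diffeomorphic to $\CP$, and let $K$ be its canonical class. Let $\alpha \in H_2(X;\Z)$ be non-torsion.
\begin{enumerate}
\item If $\alpha$ is represented by a connected surface $F$ with non-empty boundary, properly immersed in $X^\circ$ with $d$ double points, then
\[
|\langle K, \alpha \rangle| + \|\alpha\| \leq 2d - 2\chi(F).
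\]
\item If $\alpha$ is represented by a PL surface of genus $g$, then
\[
|\langle K, \alpha \rangle| + \|\alpha\| \leq 4g - 2.
\]
\item If $\alpha$ is represented by the cycle $\sum z_i h_i$, where the $h_i$ are the 2-handles of any handle decomposition of $X$, then
\[
|\langle K, \alpha \rangle| + \|\alpha\| \leq \sum_{h_i \textup{ long}} |z_i| \, (\ell(h_i) - 2).
\]
\end{enumerate}
\end{theorem}

Unlike the relative adjunction inequalities of Manolescu, Marengon and Piccirillo \cite{MMP}, these bounds involve no invariant of the link $\partial F$ or of the knots at the cone points. The case of (2) with $g = 0$ and $b_2^+ \geq 2$ is Yasui's theorem. The case $g = 1$ gives a second characterization of $\CP$.

\begin{corollary}\label{cor:tori}
Let $X$ be a closed, positive definite, symplectic four-manifold with $b_1(X) = 0$. If $H_2(X;\Q)$ is spanned by PL surfaces of genus at most one, then $X$ is diffeomorphic to $\CP$.
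\end{corollary}
\begin{proof}
Suppose not. The integers $k_i = \langle K, e_i \rangle$ are odd, and we choose the signs of the $e_i$ to make them positive. Since $\sum k_i^2 = 2\chi(X) + 3\sigma(X) = 5n+4$, they are not all equal to $1$. Hence $\lambda(\sum a_i e_i) = \sum (k_i - 1)a_i$ is a non-zero functional on $H_2(X;\Q)$.

Let $\alpha$ be a non-torsion class represented by a PL surface of genus at most one. Theorem~\ref{thm:inequality} gives $|\langle K, \alpha\rangle| + \|\alpha\| \leq 2$. So, modulo torsion, either $\alpha = \pm e_i$ with $k_i = 1$, or $\alpha = e_i - e_j$ with $k_i = k_j$. In both cases $\lambda(\alpha) = 0$, and such classes cannot span.
\end{proof}

To prove the theorems, we double a surface $F \subset X^\circ$ along its boundary and obtain a closed surface of square zero in $X \# \overline{X}$. Since $\overline{X}$ is negative definite, this connected sum inherits the Seiberg-Witten invariants of $X$, and we apply the adjunction inequality there. The doubling idea is due to Yasui \cite{Yasui}, who used it for disks, and surfaces are also closed up in a second manifold in \cite{MMP}. We add two things. First, we optimize the Spin$^c$ structure on $\overline{X}$, which produces the term $\|\alpha\|$. Second, when $b_2^+ = 1$ the adjunction inequality constrains only one of the two chambers. We show that this is the chamber in which Taubes's invariant is non-zero, unless $X$ is $\CP$.

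\begin{remark}
The symplectic form is used only to supply a non-zero invariant; see Proposition~\ref{prop:inequality}. For instance, the proof of Theorem~\ref{thm:main} shows that a geometrically simply-connected homotopy $\CP$ has vanishing small-perturbation Seiberg-Witten invariants, however many 3-handles it has.
\end{remark}

\begin{remark}
Fake projective planes \cite{Mumford} satisfy the hypotheses of Theorem~\ref{thm:inequality}. In these, and in any exotic symplectic $\CP$, the class $K$ is three times a generator modulo torsion. A PL surface representing $m \neq 0$ times a generator therefore has genus at least $|m|+1$. In $\CP$, by contrast, the curve $x^m = y^{m-1}z$ is a PL sphere of degree $m$ for each $m \geq 1$.
\end{remark}

\begin{remark}\label{rmk:short}
One would like to prove that every simply-connected, positive definite, symplectic four-manifold is $\CP$, and that geometrically simply-connected, symplectic four-manifolds satisfy the full BMY inequality. We prove neither statement. At the end of Section~\ref{sec:proofs} we show that a local form of the bound $4g-2$ is sharp, and that the local form of the first statement is false.
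\end{remark}

\noindent {\bf Outline:} Section~\ref{sec:background} collects what we need from Seiberg-Witten theory and proves the main technical result, an inequality for surfaces in a punctured definite manifold. Theorems~\ref{thm:main} and~\ref{thm:inequality} are deduced from it in Section~\ref{sec:proofs}.

\section{Four-manifold invariants and Seiberg-Witten theory}\label{sec:background}

\subsection{The invariants and their chambers}
We refer to \cite{Morgan} for background, and use notation which treats $b_2^+ = 1$ and $b_2^+ \geq 2$ together. Let $M$ be a closed four-manifold with $b_2^+(M) \geq 1$. A \emph{chamber} of $M$ is a component $\cC$ of the cone
\[
\{ x \in H^2(M;\R) \mid x^2 > 0 \}.
\]
There are two chambers if $b_2^+(M) = 1$, and there is one otherwise.

Let $\mfs$ be a Spin$^c$ structure and let $c \in H^2(M;\R)$ be the image of $c_1(\mfs)$. Given a metric $\rho$, write $c^+_\rho$ for the class of the self-dual part of the harmonic representative of $c$. Perturb the Seiberg-Witten equations by a real self-dual form $\eta$, normalized so that reducible solutions satisfy $\frac{i}{2\pi}F_A^+ = \eta$, where $A$ is a connection on the determinant line. Let $[\eta]$ be the class of the harmonic part of $\eta$. Reducibles exist exactly when $c_\rho^+ - [\eta] = 0$. Otherwise this class lies in a chamber $\cC$. For generic $\eta$, the usual count of solutions then gives an integer
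\[
\SW(M,\mfs,\cC)
\]
which depends on $(\rho,\eta)$ only through $\cC$. Its sign will play no role.

Suppose that $\SW(M,\mfs,\cC) \neq 0$ and $c^+_\rho \in \cC$. Then there are solutions for all small generic $\eta$, and hence for $\eta = 0$ by compactness. The Weitzenb\"ock formula then gives the scalar curvature estimate \cite{LeBrun}
\begin{equation}\label{eq:scalar}
32\pi^2 (c_\rho^+)^2 \leq \int_M \scal_\rho^2 \, d\mathrm{vol}_\rho.
\end{equation}
This estimate is trivially true if $c_\rho^+ = 0$. Thus, when $b_2^+(M) \geq 2$, it holds for every metric.

We will use two facts about symplectic manifolds.

\begin{theorem}\label{thm:symplectic}
Let $(X,\omega)$ be a closed symplectic four-manifold with canonical class $K$, and let $\cC_\omega$ be the chamber containing $[\omega]$.
\begin{enumerate}
\item \textup{(Taubes \cite{Taubes1, Taubes2})} There is a Spin$^c$ structure $\mfs$ with $c_1(\mfs) = K$ and $\SW(X,\mfs,\cC_\omega) = \pm 1$.
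\item \textup{(Liu \cite{Liu}, Ohta-Ono \cite{OhtaOno})} If $K \cdot [\omega] < 0$, then $X$ is diffeomorphic to $\CP$, to an $S^2$-bundle over a surface, or to a blow-up of one of these.
\end{enumerate}
\end{theorem}

\noindent The structure in (1) is the conjugate of the canonical one. For it, Taubes's perturbation is dominated by a large negative multiple of $\omega$, so that $c^+_\rho - [\eta] \in \cC_\omega$.

Now let $X$ be closed and positive definite, with $b_2(X) \geq 1$. To each Spin$^c$ structure $\mfs$ we assign a chamber $\cC_\mfs$. If $b_2(X) \geq 2$, there is only one choice. If $b_2(X) = 1$, then $c_1(\mfs)$ is an odd multiple of a generator modulo torsion, and we let $\cC_\mfs$ be the chamber containing it. This is the chamber determined by small perturbations, for every metric. We call $\mfs$ \emph{basic} if $\SW(X,\mfs,\cC_\mfs) \neq 0$.

\begin{lemma}\label{lem:basic}
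If $X$ is a closed, positive definite, symplectic four-manifold not diffeomorphic to $\CP$, then $K = c_1(\mfs)$ for a basic Spin$^c$ structure $\mfs$.
\end{lemma}
\begin{proof}
Take $\mfs$ as in Theorem~\ref{thm:symplectic}(1). We must check that $\cC_\mfs = \cC_\omega$, and may assume that $b_2(X) = 1$. In real cohomology, $K$ is then a non-zero multiple of $[\omega]$. If the multiple were negative, $X$ would be on the list in Theorem~\ref{thm:symplectic}(2), where only $\CP$ has $b_2 = 1$. So the multiple is positive, and $K \in \cC_\omega$.
\end{proof}

\subsection{Negative definite summands}
If $b_2^+(N) = 0$, each chamber $\cC$ of $X$ lies in a unique chamber of $X \# N$, which we also denote by $\cC$. The blow-up formula has the following well-known generalization.

\begin{theorem}[{\cite[Proposition 2]{KMT}, \cite[Chapter 14]{Froyshov}}]\label{thm:blowup}
Let $X$ and $N$ be closed four-manifolds with $b_2^+(X) \geq 1$ and $b_1(N) = b_2^+(N) = 0$. Let $\mft$ be a Spin$^c$ structure on $N$ with $c_1(\mft)^2 = -b_2(N)$. Then, for each Spin$^c$ structure $\mfs$ and chamber $\cC$ of $X$,
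\[
\SW(X \# N, \mfs \# \mft, \cC) = \pm \SW(X,\mfs,\cC).
\]
\end{theorem}

\begin{remark}
The formula is usually stated for $b_2^+(X) \geq 2$, so that there is only one chamber. The gluing theorem which proves it does not use this assumption; compare \cite{HK} for $b_2^+ = 1$. One fixes a metric and perturbation on $X$ with a regular moduli space containing no reducibles. On $N$, the Dirac operator has index zero and the irreducible moduli space has expected dimension $-1$. For generic data, the only solution on $N$ is therefore a reducible with invertible Dirac operator. Gluing in this solution identifies the moduli space of $X$, together with its base point class, with that of $X \# N$ for a sufficiently long neck. As the neck grows, the class $c^+_\rho - [\eta]$ on $X \# N$ converges to the corresponding class on $X$. So the chambers match as stated.
\end{remark}

\subsection{Surfaces of square zero}
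The next lemma is the adjunction inequality of Kronheimer and Mrowka \cite{KM}. Since the choice of chamber is essential for us, we recall their argument.

\begin{lemma}\label{lem:adjunction}
Suppose that $\SW(M,\mfs,\cC) \neq 0$. Let $S \subset M$ be a closed, connected, oriented, smoothly embedded surface with $[S]^2 = 0$ and $\langle c_1(\mfs), [S] \rangle > 0$. If $b_2^+(M) = 1$, assume also that $\PD[S]$ lies in the closure of $\cC$. Then
\[
\langle c_1(\mfs), [S] \rangle \leq -\chi(S).
\]
\end{lemma}
\begin{proof}
It is enough to treat surfaces of positive genus. Indeed, if $S$ were a sphere, we could add a trivial handle and conclude that $\langle c_1(\mfs), [S] \rangle \leq 0$, contrary to the hypothesis.

Give $S$ a metric of constant curvature and area one, so that its scalar curvature is $4\pi\chi(S)$. Give $S^1$ length one. The boundary of a tubular neighborhood of $S$ is $S^1 \times S$. Hence there are metrics $\rho_T$ on $M$ which contain a product cylinder $[0,T] \times S^1 \times S$ and are independent of $T$ outside it. Let $\beta$ be a closed 2-form on $M$. Applying the Cauchy-Schwarz inequality on each copy of $S$ in the cylinder and integrating, we obtain
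\begin{equation}\label{eq:slice}
T \, \langle [\beta], [S] \rangle^2 \leq \int_M \beta \wedge *_{\rho_T} \beta.
\end{equation}

We claim that \eqref{eq:scalar} holds for $\rho_T$ when $T$ is large. This needs proof only if $b_2^+(M) = 1$. In that case, let $w_T \in \cC$ be the class of the self-dual harmonic form with $w_T^2 = 1$. By \eqref{eq:slice}, $w_T \cdot \PD[S] \to 0$. Fix a Euclidean norm $|\cdot|$ on $H^2(M;\R)$. The norms $|w_T|$ are bounded away from zero, so any limit point of $w_T/|w_T|$ is a non-zero vector in the closure of $\cC$ which is orthogonal to $\PD[S]$. Now $\PD[S]$ is a non-zero null vector in the closure of $\cC$, and the form is Lorentzian. Therefore every such limit point is a positive multiple of $\PD[S]$. Since $c \cdot \PD[S] > 0$, we have $c \cdot w_T > 0$ for large $T$. Thus $c^+_{\rho_T} = (c \cdot w_T) w_T$ lies in $\cC$, and the claim follows.

Finally, apply \eqref{eq:slice} to the harmonic representative of $c$, whose squared $L^2$-norm is $2(c_{\rho_T}^+)^2 - c^2$. Together with \eqref{eq:scalar}, this gives
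\[
T \, \langle c, [S] \rangle^2 \leq \frac{1}{16\pi^2} \int_M \scal_{\rho_T}^2 \, d\mathrm{vol}_{\rho_T} - c^2 = T \chi(S)^2 + A,
\]
where $A$ does not depend on $T$. Divide by $T$ and let $T \to \infty$. Since $\chi(S) \leq 0$, the lemma follows.
\end{proof}

\subsection{An inequality for surfaces with boundary}
We can now prove the technical result on which both theorems rest.

\begin{proposition}\label{prop:inequality}
Let $X$ be a closed, positive definite four-manifold with $b_2(X) \geq 1$, and let $\mfs$ be a basic Spin$^c$ structure. Let $F$ be a compact, connected, oriented surface with non-empty boundary, properly immersed in $X^\circ$ with $d$ double points. If its class $\alpha \in H_2(X;\Z)$ is non-torsion, then
\[
|\langle c_1(\mfs), \alpha \rangle| + \|\alpha\| \leq 2d - 2\chi(F).
\]
\end{proposition}

\begin{proof}
Reversing the orientation of $F$ if necessary, assume that $\langle c_1(\mfs), \alpha \rangle \geq 0$. When $b_2(X) = 1$ this inequality is strict, because both classes are non-torsion.

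We first double. Arrange that $F$ is a product in a collar of $\partial X^\circ$. The double of $X^\circ$ is $X \# \overline{X}$, and the double of $F$ is a closed, connected, oriented, immersed surface $S_0$ in it, with $\chi(S_0) = 2\chi(F)$. (The Euler characteristic of an immersed surface is that of its domain.) If $Q$ is the intersection form of $X$, then $H_2(X \# \overline{X};\Z) = H_2(X;\Z) \oplus H_2(X;\Z)$ carries the form $Q \oplus -Q$. The class of $S_0$ is $(\alpha, -\alpha)$, which has square zero. Each double point of $F$ gives two double points of $S_0$, and their signs are opposite because the ambient orientation is reversed on the second half. So $S_0$ has $d$ positive and $d$ negative double points.

Next we remove the first Betti number of the second summand. Choose disjoint embedded circles in the interior of $\overline{X^\circ}$ which represent a basis of $H_1(X;\Z)/\mathrm{torsion}$. By general position they miss $S_0$. Surgery on them turns $\overline{X}$ into a manifold $N_0$ with $b_1(N_0) = 0$. Let $E \subset \overline{X}$ be the exterior of the circles. Because the circles form a basis, the map $H_3(\overline{X}) \to H_3(\overline{X}, E)$ is onto and the map $H_2(N_0, E) \to H_1(E)$ is injective. Also $H_2(\overline{X},E) = H_3(N_0,E) = 0$. The exact sequences of the two pairs give isomorphisms
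\[
H_2(\overline{X};\Z) \cong H_2(E;\Z) \cong H_2(N_0;\Z)
\]
induced by inclusion. Thus $N_0$ has intersection form $-Q$, and $S_0 \subset X \# N_0$ still has class $(\alpha,-\alpha)$.

Now we remove the double points. Blow up each negative one. The two sheets meet the exceptional sphere with opposite signs, so this changes neither the homology class nor the genus \cite[Section 2.3]{GS}. At each positive double point, replace the two transverse disks by an annulus, compatibly with orientations. This preserves the class and lowers the Euler characteristic by two. Put $N = N_0 \#_d \CPb$ and $M = X \# N$. We have produced a connected, smoothly embedded surface $S \subset M$ with
\[
[S] = (\alpha, -\alpha, 0), \qquad [S]^2 = 0, \qquad -\chi(S) = 2d - 2\chi(F).
\]

Write $\alpha = \sum a_i e_i$ modulo torsion, and choose signs $\epsilon_i = \pm 1$ with $\epsilon_i a_i = -|a_i|$. The form of $N$ is minus the identity in the basis consisting of the $e_i$ and the exceptional classes. The covector which takes the value $\epsilon_i$ on $e_i$ and $1$ on each exceptional class is characteristic. Modulo torsion, it is therefore $c_1(\mft)$ for some Spin$^c$ structure $\mft$ on $N$. We have $c_1(\mft)^2 = -b_2(N)$, so Theorem~\ref{thm:blowup} gives
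\[
\SW(M, \mfs \# \mft, \cC_\mfs) \neq 0.
\]
By the choice of signs,
\[
\langle c_1(\mfs \# \mft), [S] \rangle = \langle c_1(\mfs), \alpha \rangle + \|\alpha\| > 0.
\]

It remains to check the chamber condition in Lemma~\ref{lem:adjunction} when $b_2(X) = 1$. Regarded as a class on $M$, the vector $c_1(\mfs)$ lies in $\cC_\mfs$. The non-zero null vector $\PD[S]$ pairs positively with it, because $\langle c_1(\mfs), \alpha \rangle > 0$. Hence $\PD[S]$ lies in the closure of $\cC_\mfs$. Lemma~\ref{lem:adjunction} now gives the stated inequality.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

To apply Proposition~\ref{prop:inequality} to a handle decomposition, we need to turn a cellular cycle into a surface. The construction is elementary, and we record it together with its Euler characteristic. Here $X^\circ$ is the complement of the interior of the 0-handle.

\begin{lemma}\label{lem:surface}
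Let $z = \sum z_i h_i$ be an integral 2-cycle in a handle decomposition of a closed four-manifold $X$. Its homology class is represented by a properly embedded, oriented surface $F \subset X^\circ$ made from $|z_i|$ parallel copies of the core of each $h_i$, together with bands. Each component $F'$ of $F$ has non-empty boundary. If $F'$ contains $m_i$ copies of the core of $h_i$, then
\[
-2\chi(F') = \sum_i m_i \, (\ell(h_i) - 2).
\]
\end{lemma}
\begin{proof}
Take $|z_i|$ disjoint parallel copies of the core of $h_i$, oriented according to the sign of $z_i$. Write each 1-handle as $[0,1] \times B^3$. After an isotopy, the boundaries of our disks meet it in arcs $[0,1] \times \{p\}$ with $p \in \partial B^3$, and a copy of the core of $h_i$ contributes $\ell(h_i)$ such arcs in total.

Since $z$ is a cycle, each 1-handle carries equally many arcs in the two directions. Match the corresponding points $p$ in oppositely directed pairs, and join the pairs by disjoint, properly embedded arcs $a \subset B^3$. Add the bands $[0,1] \times a$ to the disks. The orientations of the disks extend over the bands. After smoothing corners, we obtain a properly embedded surface $F \subset X^\circ$. Its boundary consists of the ends $\{0,1\} \times a$ of the bands and the parts of the boundaries of the disks which lie on the 0-handle. Every disk meets the 0-handle, so every component has boundary. Collapsing the handles to their cores shows that $F$ represents the class of $z$.

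The component $F'$ is made from $\sum m_i$ disks and $\frac{1}{2} \sum m_i \ell(h_i)$ bands, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ is not diffeomorphic to $\CP$. By Lemma~\ref{lem:basic}, it has a basic Spin$^c$ structure.

The space of rational cellular 2-cycles maps onto $H_2(X;\Q)$. The cycles in which every long 2-handle has coefficient zero form a subspace of codimension less than $b_2(X)$, so this subspace has non-zero image. Clearing denominators, we find an integral cycle which has non-torsion class and involves only 2-handles of length at most two. Apply Lemma~\ref{lem:surface} to it. Every component of the resulting surface has non-negative Euler characteristic, and some component $F'$ has non-torsion class $\alpha'$. Proposition~\ref{prop:inequality} gives
\[
1 \leq \|\alpha'\| \leq -2\chi(F') \leq 0,
\]
a contradiction.

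For the last assertion, note that a decomposition without 1-handles has no long 2-handles, while $b_2(X) \geq 1$ because $X$ is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Part (1) follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:inequality}.

For (2), let $\Sigma$ be the PL surface. Choose small balls around the cone points, or around one smooth point if there are none. Join them in a chain by thin neighborhoods of disjoint arcs in $\Sigma$. The result is a smooth four-ball which meets $\Sigma$ in a topological disk. The rest of $\Sigma$ is a smooth, connected, properly embedded surface $F \subset X^\circ$ with class $\alpha$ and $\chi(F) = 1 - 2g$. Now apply (1) with $d = 0$.

For (3), let $F_1, \dots, F_r$ be those components of the surface in Lemma~\ref{lem:surface} whose classes $\alpha_1, \dots, \alpha_r$ are non-torsion. Then $\alpha = \sum \alpha_j$ modulo torsion. Let $m_{ij}$ be the number of copies of the core of $h_i$ in $F_j$, so that $\sum_j m_{ij} \leq |z_i|$. By the triangle inequality and (1),
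\begin{align*}
|\langle K, \alpha \rangle| + \|\alpha\| &\leq \sum_j \big( |\langle K, \alpha_j \rangle| + \|\alpha_j\| \big) \\
&\leq \sum_{i,j} m_{ij} \, (\ell(h_i) - 2) \\
&\leq \sum_{h_i \textup{ long}} |z_i| \, (\ell(h_i) - 2). \qedhere
\end{align*}
\end{proof}

We end with the two limitations mentioned in Remark~\ref{rmk:short}. The two halves of the doubled surface need not lie in copies of the same manifold. Suppose that a regular neighborhood $W$ of a genus $g$ PL surface embeds, preserving orientation, both in a closed symplectic manifold $X$ with $b_2^+(X) \geq 2$ and in a closed positive definite manifold $Z$. Suppose also that the class $\alpha$ of the surface is non-torsion in $Z$. Running the proof of Proposition~\ref{prop:inequality} in $X \# \overline{Z}$ gives
\begin{equation}\label{eq:local}
|\langle K_X, \alpha \rangle| + \|\alpha\|_Z \leq 4g - 2.
\end{equation}

This local inequality is sharp for every $g \geq 1$. Fix $1 \leq m \leq 4g-2$, and take a smooth sphere representing $e_1 + \dots + e_m$ in $Z = \#_m \CP$. Inside a small ball, replace a disk of this sphere by the cone on the torus knot $T_{2,2g+1}$ together with a genus $g$ cobordism from that knot to the unknot. A handle diagram for the neighborhood $W$ of the resulting PL surface comes from that of the disk bundle of Euler number $m$ over a genus $g$ surface, by tying $T_{2,2g+1}$ into the attaching circle. The attaching circle for the disk bundle and the torus knot each have a Legendrian representative with $tb = 2g-1$ and rotation number zero; see \cite{Gompf, GS}. Their connected sum has $tb = 4g-1$. After $4g-2-m$ stabilizations of the same sign, it defines a Stein structure on $W$ with $|\langle c_1, \alpha \rangle| = 4g-2-m$. By \cite{LM}, $W$ embeds in a closed symplectic manifold with $b_2^+ \geq 2$, compatibly with first Chern classes. Equality then holds in \eqref{eq:local}.

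Finally, apply the convex decomposition theorem of Akbulut and Matveyev \cite{AM} to the splitting of $\CP$ into a neighborhood of a line and a ball. It gives a Stein domain in $\CP$ which is homotopy equivalent to $S^2$ and carries the second homology. By \cite{LM} again, this simply-connected, positive definite domain also embeds in a closed symplectic manifold with $b_2^+ \geq 2$. So a pair of embeddings as above, which is all that \eqref{eq:local} uses, cannot lead to a contradiction from simple connectivity alone.

\end{document}
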